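\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Beyond the amplitude equation for steps on creep curve:\\
a global branch of limit cycles and chaos near threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ananthakrishna--Sahoo model, in which three dislocation
densities produce steps on a creep curve. Its seventh order amplitude
equation, derived by Bekele and Ananthakrishna, approximates the limit
cycle near threshold and leaves part of the instability domain uncovered.
We treat the whole domain without an expansion. We prove that a simple
complex order parameter eventually stays away from zero and rotates for
ever on every solution off one curve. We also prove that the cycles born
at any Hopf point, supercritical or subcritical, continue as a connected
branch across the {\it entire} domain. We then show that {\it no} higher
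order amplitude equation can give the complete dynamics. For every
reactivation parameter $b_0\le10^{-3}$, open sets of parameters with
horseshoes on arbitrarily many symbols accumulate at one edge of the
instability domain. Their relative distance from threshold is
$24b_0+O(b_0^2)$. Thus the model has chaotic solutions at constant stress,
arbitrarily close to the onset of the instability.
\end{abstract}

\section{Introduction}

An alloy held under a fixed load sometimes elongates in steps. This is the
creep version of the Portevin--Le Chatelier effect, which is attributed to
the gathering of solute atoms on moving dislocations. Ananthakrishna and
Sahoo \cite{AS} explained the steps as limit cycle oscillations of three
dislocation densities, and obtained approximate and numerical solutions.
When a fourth equation is added for the stress in a constant strain rate
test, computations show chaos and mixed mode oscillations \cite{AV,RA}.
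These developments are reviewed in \cite{rev}.

For the creep model itself, the most detailed analysis known to us is that
of Bekele and Ananthakrishna. They first eliminated one density
adiabatically \cite{BA1}. They then kept all three and derived a
Stuart--Landau equation of seventh order \cite{BA2}. It applies when the
relative distance $\epsilon=1-c/c_0$ of the drive parameter $c$ from its
critical value is small. Even then, they found a part of the subcritical
range where the seventh order does not contain the growth of the
oscillation, and attributed this to still higher nonlinearities. Two
questions remain. Is there a limit cycle at every point of the instability
domain? Would an amplitude equation of sufficiently high order describe
the dynamics completely, at least for all small $\epsilon$?

Our purpose is to prove that the first answer is yes and the second is no.
Both proofs draw on earlier ideas. Confining an oscillation by the signs
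of its deviations from the steady state goes back to Hastings and Murray
\cite{HM}; see \cite{KGM} for recent results on monotone systems. The creep
model lacks the sign pattern assumed there, because one entry of its
Jacobian changes sign. We recover enough of it by a nonlinear change of
variable, and then use the global Hopf theorem of Alexander and Yorke
\cite{AY}. The chaotic orbits are canards, that is, orbits which follow a
repelling branch of a slow curve \cite{can}. Marino {\it et al.}
\cite{Mar} found numerically, in other models, that canards can become
chaotic when the fast motion is a damped oscillation. Chiba \cite{Chi}
proved that such spiralling gives horseshoes near folds of
Bogdanov--Takens type. As in his work, the underlying picture is
Shilnikov's \cite{Shi}. Topological methods were applied to chaotic canards
with two slow variables in \cite{PPZ}. The creep model requires its own
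estimates, which we give for an explicit range of $b_0$.

Section 2 rewrites the model and identifies its instability domain.
Section 3 establishes the global branch of cycles, and Section 4 the
chaotic solutions. Section 5 locates the latter relative to threshold and
compares our results with the amplitude equation. Section 6 is a summary.
Three calculations are placed in appendices.

\section{The Creep Model and its Instability Domain}

Let $x,y,z>0$ be the scaled densities of mobile, immobile and
solute-clouded dislocations. The model is \cite{AS,BA2}
\begin{equation}
\begin{aligned}
dx/d\tau&=(1-a)x-b_0x^2-xy+y,\\
dy/d\tau&=b_0(b_0x^2-xy-y+az),\\
dz/d\tau&=c(x-z),
\end{aligned}\label{model}
\end{equation}
with $a,b_0,c>0$. The strain rate is proportional to $x$. The only positive
fixed point $P$ has $y_a=1/2$, $z_a=x_a$ and $2b_0x_a=1-2a+1/x_a$.

If $a+b_0\ge1$, then $x_a\le1$. The $(x,y)$ block of the Jacobian then has
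negative trace and determinant
$b_0[3b_0x_a^2-b_0x_a+1+1/(2x_a)-x_a/2]>0$. All coefficients in the
instability condition, Eq.~(23) of \cite{BA2}, are then positive, so $P$ is
stable. We therefore assume $a+b_0<1$ and put
\[
t=b_0\tau,\quad u=x-1,\quad Y=\frac y{b_0},\quad Z=\frac{az}{b_0},\quad
n=\frac{1-a-b_0}{b_0},\quad A=\frac a{b_0},\quad k=\frac c{b_0}.
\]
Thus $1/b_0=n+A+1$. With a dot for $d/dt$,
\begin{equation}
\dot u=x(n-u)-uY,\qquad \dot Y=x^2-(u+2)Y+Z,\qquad \dot Z=k(Ax-Z).
\label{scaled}
\end{equation}

Every positive solution enters $\Omega=\{0<u<n,\ Y>0,\ Z>0\}$ and stays
there. Indeed $\dot u\ge nx$ for $u\le0$ and $\dot u\le-nY$ for $u\ge n$,
while $Y$ stays bounded away from zero. In $\Omega$ the equations give in
turn asymptotic bounds on $Z$, on $Y$, and on the distance of $u$ from $0$
and $n$. Hence all limit sets lie in a compact subset of $\Omega$ which is
independent of $k$.

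Let $s=\ln u$ and $v=\dot s$. Eliminating $Y$ gives the exact equations
\begin{equation}
\dot s=v,\qquad \dot v=g-Z-fv,\qquad \dot Z=k(Ax-Z),\label{osc}
\end{equation}
where
\[
f=\frac nu+2u+2,\qquad g=(1+u)R(u),\qquad R(u)=\frac{2n}u+n-3-2u .
\]
A subscript $s$ denotes $d/ds=u\,d/du$, so that $g_s=(n-5)u-4u^2-2n/u$.
The function $R$ is decreasing, and $P$ is given by $R(u_*)=A$. The
characteristic polynomial at $P$ is
$(\lambda^2+f\lambda-g_s)(\lambda+k)+kAu$, and at this point
\begin{equation}
0<Au-g_s=2(1+u)(u+n/u)<f^2 .\label{ineq}
\end{equation}
Stability is therefore decided by the sign of the Hurwitz determinant
\begin{equation}
h(k)=fk^2+(f^2-Au)k-fg_s .\label{hur}
\end{equation}
If $g_s(u_*)\le0$, then $h>0$ by (\ref{ineq}). If $g_s(u_*)>0$, then $h$ has
one positive root $k_0=c_0/b_0$, and it is simple. So the instability
domain is
\[
a+b_0<1,\qquad g_s(u_*)>0,\qquad 0<c<c_0 .
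\]
In it, $P$ has one negative eigenvalue and two with positive real part. At
$k_0$ a simple pair $\pm i\omega$ crosses the imaginary axis transversally.

\section{Global Approach to the Limit Cycles}

We take as order parameter $\Psi=(x-x_a)+i(z-z_a)$.

\begin{theorem}
Let $a+b_0<1$ and $g_s(u_*)>0$.

(a) For each $c\in(0,c_0)$ there are $m_0,T_0>0$ with the following
property. Every positive solution off the one-dimensional stable manifold
of $P$ eventually has $|\Psi|\ge m_0$, and $\Psi$ turns counterclockwise
about the origin for ever, each turn taking a time at most $T_0$.

(b) The cycles born at $c_0$ belong to a branch of periodic orbits, on each
of which $\Psi$ makes exactly one turn. Together with the Hopf point this
branch is connected, and it contains an orbit for every $c\in(0,c_0)$.
\end{theorem}

\subsection{An invariant cone}

Use the coordinates
\[
p_1=u-u_*,\qquad p_2=Y-Y_*-(u-u_*)(1-u/n),\qquad p_3=z_a-z ,
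\]
where $Y_*=y_a/b_0$. Then $\Psi=p_1-ip_3$, and (\ref{scaled}) becomes
\begin{equation}
\dot p=\begin{pmatrix}-\gamma&-u&0\\ \Phi&u\ell-u-2&-A\\ -k&0&-k
\end{pmatrix}p .\label{cone}
\end{equation}
The functions $\gamma,\ell,\Phi$ of $u$ are given in Appendix A, where we
prove that {\it $\Phi<0$ throughout $\Omega$}. In reversed time,
(\ref{cone}) therefore has an irreducible matrix with non-negative
off-diagonal entries. Let $\mathcal K$ be the union of the closed octants
$p\ge0$ and $p\le0$. It contains the line $\Psi=0$. Three facts follow for
orbits in $\Omega$.

(i) {\it An orbit which is in $\mathcal K\setminus\{P\}$ at some time was in
the interior of $\mathcal K$ at all earlier times.} This is the strict
positivity of the reversed linear system.

(ii) {\it For $k\le k_0$, the stable eigenvector of $P$, and every
non-constant orbit tending to $P$ along it, lie in the interior of
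$\mathcal K$.} The eigenvector is the Perron vector of the reversed
matrix, and the rest follows from (i).

(iii) {\it If $p_3$ does not change sign for large $t$, the orbit tends to
$P$.} We first show that $p_1$ eventually has one sign. This follows from
(i) if the orbit stays in $\mathcal K$. Otherwise it is eventually outside
$\mathcal K$. If, say, $p_3\le0$, then at any zero of $p_1$ we have $p_2>0$
and $\dot p_1=-up_2<0$. So there is at most one more zero. Now
(\ref{osc}) gives
\[
\frac d{dt}\Big(v+\int f\,ds-\frac Zk\Big)=x\,[R(u)-R(u_*)] .
\]
The right side eventually has one sign, has a bounded primitive and is
uniformly continuous. Hence $u\to u_*$. By (\ref{scaled}), $Z$ and then $Y$
tend to their values at $P$.

\subsection{Persistence of the oscillation}

Let $k<k_0$, and take a solution which does not tend to $P$. By (iii),
$p_3$ changes sign infinitely often. By (i), the solution is outside
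$\mathcal K$ after the first zero of $p_3$ in $\Omega$. From then on
$\Psi\ne0$. On the real axis
$d(\mathrm{Im}\,\Psi)/dt=k\,\mathrm{Re}\,\Psi$, so $\Psi$ crosses the two
half-axes alternately, transversally and counterclockwise.

Choose a closed ball $U$ about $P$ such that any orbit remaining in $U$
tends to $P$. Orbit segments in $U\setminus\mathcal K$ which start on
$\partial U$ cannot come arbitrarily near $P$. If they did, their durations
would tend to infinity. Their starting points would then accumulate at a
point of the stable manifold on $\partial U$ which is not interior to
$\mathcal K$, contrary to (ii).

Let $\mathcal A$ be the closure of the union of the limit sets of all
solutions not tending to $P$. It is compact and invariant. It avoids $P$
and the interior of $\mathcal K$, so by (i) it avoids $\mathcal K$. This
gives $m_0$. If $p_3$ kept its sign for arbitrarily long times on orbits
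starting arbitrarily near $\mathcal A$, a limiting orbit in $\mathcal A$
would contradict (iii). This gives $T_0$ and proves (a).

\subsection{Continuation of the Hopf branch}

Consider the triples $(k,T,q)\in(0,\infty)\times[0,\infty)\times\Omega$
such that $q$ lies on a non-constant orbit of period $T>0$, not necessarily
least. Let $\mathcal S$ be the closure of this set. The theorem of
Alexander and Yorke \cite{AY} applies when a simple pair of eigenvalues
crosses the imaginary axis transversally and no other eigenvalue is on the
axis. It states that the component $\mathcal C$ of $\mathcal S$ containing
$(k_0,2\pi/\omega,P)$ is non-compact or contains another stationary triple.

By (i) and (iii), non-constant periodic orbits avoid $\mathcal K$ for every
$k$. The winding number of $\Psi$ over the time $T$ is therefore defined and
locally constant. The stationary triples in $\mathcal S$ are
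$(k_0,2\pi j/\omega,P)$ with $j\ge1$. Near such a triple the normalized
orbit is close to the linear oscillation, so the winding number is $j$.
Hence the winding number is one on all periodic orbits of $\mathcal C$.
There is no second stationary triple in $\mathcal C$, and $\mathcal C$ is
non-compact. It remains to show that compactness can fail only through
$k\to0$.

First, $k$ is bounded above. Let $\langle\cdot\rangle$ and $\|\cdot\|$ be the
mean and the root mean square over a period. Multiplying
$\ddot Z+k\dot Z=kA\dot x$ by $\dot Z$ gives
$\|\dot Z\|\le A\|\dot x\|\le An\|v\|$. Since $f>2\sqrt n$,
\[
2\sqrt n\,\|v\|^2<\langle fv^2\rangle=-\langle Zv\rangle
=k^{-1}\langle\dot Zv\rangle\le k^{-1}An\|v\|^2 .
\]
So $k<A\sqrt n/2$.

Second, suppose that $T\to\infty$ along a sequence in $\mathcal C$ with
$k\to\bar k>0$. As $p_3$ has only two zeros per period, it keeps its sign
on intervals of length at least $T/2$. Applying (iii) to a limiting orbit,
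we find points on these cycles which tend to $P$ and after which $p_3$
keeps its sign for times tending to infinity. For $\bar k>k_0$ this
contradicts the stability of $P$, which is uniform near $\bar k$. For
$\bar k<k_0$ it is excluded by the argument with the ball $U$, which is also
uniform near $\bar k$. For $\bar k=k_0$, start the clock at these points and
take a limit of $p(t)/|p(0)|$. We obtain a non-zero solution of the
linearized equations, outside the interior of $\mathcal K$, with $p_3$ of
one sign for $t\ge0$. By (ii) it has an undamped sinusoidal part. This part
appears in $p_3$, since $p_3\equiv0$ forces $p\equiv0$ in (\ref{cone}). So
$p_3$ changes sign, a contradiction.

Thus $\inf k=0$ on the connected set $\mathcal C$, which proves (b).

\section{Chaotic Steps on the Creep Curve}

From now on $n\ge600$ is fixed, and constants may depend on it. The function
$dg/du=n-5-4u-2n/u^2$ is concave. It is positive at $n/4-2$ and negative at
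$(n-5)/4$, so its larger zero $u_2$ lies between these values. Put
\[
\beta=n/u_2\in(4,\,4.06),\qquad A_0=R(u_2)<n/2+10 .
\]
The points $(A,k)=(A_0,0)$ lie on the edge of the instability domain along
which $a\to1/3$ as $n\to\infty$. Since $1/b_0=n+A_0+1$ there, the range
$n\ge600$ includes every $b_0\le10^{-3}$ on this edge.

\begin{theorem}
Let $n\ge600$. There is $C_0>0$ and, for each sufficiently small $k>0$, a
value $A_k=A_0+O(k)$ with the following properties.

(a) At $(n,A_k,k)$, and at all sufficiently close parameters, the first
return map of a rectangle in $\Omega$ has a compact invariant set which is
semiconjugate to the full shift on $N\ge C_0/k$ symbols. Every periodic
symbol sequence is realized by a periodic point of the same period. In
particular the flow has positive topological entropy and infinitely many
periodic orbits.

(b) The point $(n,A_k,k)$ lies inside the instability domain. As $k\to0$,
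its value of $\epsilon=1-c/c_0$ tends to a number $\epsilon_0(n)>0$, and
\[
\epsilon_0=16/n+O(n^{-2})=24b_0+O(b_0^2)\qquad(n\to\infty).
\]
\end{theorem}

We prove (a) in this section and (b) in Section 5.1.

\subsection{The slow curve and a reference orbit}

We work on $J=\{n/60\le u\le n/2\}$. For $k=0$ the curve $v=0$, $Z=g(u)$
consists of fixed points. For small $k$ the speed along it is $v=kV_0$ to
leading order, where $V_0=(A_0x-g)/g_s$. Cancelling the factor $u-u_2$
gives
\begin{equation}
w\equiv-\frac1{uV_0}
=\frac{2-\beta(u+u_2)/(u^2u_2)}{(1+u)(1+\beta/u)}>0\quad\text{on }J.
\label{w}
\end{equation}
In particular $g_s$ has the sign of $u_2-u$ on $J$. The fast motion is
governed by
\[
M=\begin{pmatrix}0&g_s\\1&-f\end{pmatrix},\qquad
\lambda_\pm=-\frac f2\pm\sqrt D,\qquad
D=\Big(\frac n{2u}-1\Big)^2+(1+u)(n-3u).
\]
The left eigenvectors of $M$ are $(1,\lambda_\pm)$. The function $D$ is
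positive for $u\le n/3$ and decreasing on $[n/3,n/2]$. Its only zero in $J$
is at a point $u_F\in(n/3,n/3+1)$. The curve thus consists of saddles for
$u<u_2$, stable nodes for $u_2<u<u_F$, and stable foci for $u>u_F$. On the
foci we take $\mathrm{Im}\,\lambda_+>0$.

Let $u_m(Z)<u_2<u_r(Z)$ be the solutions of $g(u)=Z$ in $J$, and let
$Z_1=g(n/50)$. In Appendix B we show that for $Z_2>Z_1$ close enough to
$Z_1$,
\begin{equation}
u_r(Z_2)>u_F,\qquad
I\equiv\int_{u_m(Z_2)}^{u_r(Z_1)}\mathrm{Re}\,\lambda_+\;w\,du>0 .
\label{I}
\end{equation}
That is, {\it the stretching along the saddles exceeds the preceding
contraction along the foci and nodes}. Fix such a $Z_2$, and fix
$Z_0\in(g(n/60),Z_1)$.

Write $v=kV$ and $Z=g-kQ$. Where $V\ne0$, (\ref{osc}) is equivalent to
\begin{equation}
kQ_s=g_s-\frac{Ax-g+kQ}V,\qquad kV_s=\frac QV-f .\label{QV}
\end{equation}
In Appendix C we construct a value
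\begin{equation}
A_k=A_0+kA_1+O(k^2),\qquad
A_1=-\frac{V_0}x\big[f+(fV_0)_s\big]\Big|_{u=u_2},\label{Ak}
\end{equation}
for which (\ref{QV}) has a solution on all of $J$ with $V=V_0+O(k)$ and
$Q=fV_0+O(k)$. We set $A=A_k$ and call this canard orbit $\Gamma$. Along it
$u$ decreases, and $dt=(1+O(k))\,w\,|du|/k$.

\subsection{Deviations from the reference orbit}

We shall choose small constants $\rho,\delta,\eta$ in that order, and then
take $k$ small. Divide $\Gamma$ into an upper part $u\ge u_2+\delta$, a fold
part $|u-u_2|\le\delta$, and a lower part $u\le u_2-\delta$.

On the upper and lower parts $Z$ is monotone. There we compare a nearby
orbit with $\Gamma$ at equal $Z$, and put $d=(g_s\Delta s,\Delta v)$. On the
fold part we compare at equal $s$, and put
$d=(-\Delta Z,\Delta v)=k(\Delta Q,\Delta V)$. Coefficients and time are
those of $\Gamma$. In both cases
\begin{equation}
\dot d=(M+E)\,d,\qquad
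|E|\le\begin{cases}C_\delta(k+|d|)&\text{on the upper and lower parts},\\
C(k+|d|/k)&\text{on the fold part},\end{cases}\label{dev}
\end{equation}
as long as these bounds are small. The second case follows by subtracting
two solutions of (\ref{QV}). In the first, using the time of $\Gamma$
multiplies the equations for $s$ and $v$ by $1+O(|d|)$, while their right
sides are $O(k+|d|)$. This gives the stated error.

Within a distance $O(k^3)$ of $\Gamma$, orbits have $dZ/ds=g_s+O(k)$ and
$dv/ds=O(k)$. So if $|d|\le k^3$, the two definitions of $d$ differ at a
junction by only $O(k|d|)$.

For $|u-u_F|\ge\delta$ we use the components $e_\pm=d_1+\lambda_\pm d_2$.
They satisfy
\begin{equation}
\dot e_\pm=\lambda_\pm e_\pm+O\big((|E|+k)|d|\big),\label{epm}
\end{equation}
with constants depending on $\delta$. Around the lower part of $\Gamma$ take
the tube
\[
B=\{|e_+|\le\eta,\ |e_-|\le\rho\eta,\ Z\ge Z_0\}.
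\]
In it $Z$ decreases. By (\ref{epm}), orbits cross its top and the faces
$|e_-|=\rho\eta$ strictly inwards. They cross its bottom and the faces
$e_+=\pm\eta$ strictly outwards. The rectangle of Theorem 2 is
\[
\Sigma=\{e_+=\eta,\ |e_-|\le\rho\eta,\ Z_1\le Z\le Z_2\}.
\]
It lies in $\Omega$ because it is close to the slow curve.

\subsection{The return map}

We follow the orbit of a point $q\in\Sigma$ at the level $Z$.

{\it The jump.} For $k=0$, the energy
$\mathcal E=v^2/2+\int_{\ln u_m(Z)}^s(Z-g)\,ds$ obeys
$\dot{\mathcal E}=-fv^2$. On the ray $e_-=0$, $e_+>0$ we have $\Delta s>0$,
$\Delta v=\lambda_+\Delta s$ and
$\mathcal E=-\frac12f\lambda_+\Delta s^2+O(\Delta s^3)$. Choose $\rho$ so that
$\Delta s>0$ and $\mathcal E\le-\mathrm{const}\cdot e_+^2$ in the cone
$|e_-|\le\rho e_+$ near the saddle, for all $Z\in[Z_1,Z_2]$. The orbit stays
in this cone while $e_+$ grows to a size independent of $\eta$. Its energy
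is then lower than that of any point of $B$ at this level, so it cannot
return to $B$. It is trapped in the potential well $u>u_m(Z)$, and by
LaSalle's principle it tends to the focus $u_r(Z)$, uniformly in $q$.

For small $k$, the true orbit therefore comes as near to the upper part of
$\Gamma$ as we wish, at a fixed time $t_1$ and without meeting $B$ again.
Meanwhile $Z$ changes by $O(k)$. As $k\to0$, $d(t_1)$ converges uniformly on
$\Sigma$ to a continuous function without zeros. So $\ln|d(t_1)|$ and a
continuous choice of its angle are bounded uniformly in $q$ and $k$.

{\it The spiral.} On the upper part $M$ is stable and varies slowly. A
quadratic Lyapunov function depending smoothly on $u$ shows that $|d|$ can
grow there by at most a constant factor. Choose $t_1$ so that $|d|\le\eta$
on this part. For $u\ge u_F+\delta$, the complex number $e_+$ obeys
$d(\ln e_+)/dt=\lambda_++O(\eta+k)$, and its argument stays within $\pi$ of
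the angle of $d$. The passage through $|u-u_F|\le\delta$ takes a time
$O(\delta/k)$. By (\ref{dev}) it changes $\ln|d|$ and the angle by
$O(\delta/k)$.

At $u=u_F-\delta$, let $\theta(q)$ be the accumulated angle of $d$, measured
from the ray $e_-=0$, $e_+>0$. It is continuous on $\Sigma$. At this place
\begin{equation}
k\,(\ln|d|+i\theta)=\int_{u_F}^{u_r(Z)}\lambda_+w\,du+O(\delta).
\label{spiral}
\end{equation}
The constant in $O(\delta)$ is independent of $\delta$, once $\eta$ and $k$
are small enough.

For small $\delta$, (\ref{spiral}) has two consequences. The imaginary part
of the integral decreases strictly with $Z$. So there are $N\ge C_0/k$
integers $j$ such that
\begin{equation}
\theta>(j+1)\pi\ \text{ on the side }Z=Z_1,\qquad
\theta<j\pi\ \text{ on the side }Z=Z_2.\label{j}
\end{equation}
The real part gives $|d|\le e^{-K/k}$, with $K>0$ independent of $\delta$.
The fold part multiplies $|d|$ by at most $e^{O(\delta/k)}$, so $d$ stays
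exponentially small. Every orbit from $\Sigma$ therefore enters $B$ through
its top. Let $\Pi(q)$ be the point where it next leaves $B$. All these
crossings are transversal, so $\Pi$ is continuous on $\Sigma$. On
$\Pi^{-1}(\Sigma)$ it is the first return map, and hence is injective.

{\it The exit.} Suppose that $\theta(q)=j\pi$ for an integer $j$. At
$u=u_F-\delta$ we then have $e_-=0$, and $e_+$ has the sign $(-1)^j$. From
here on $\lambda_+-\lambda_-$ is bounded below. By (\ref{epm}), each cone
$|e_-|\le r|e_+|$ with $1/4\le r\le1$ is invariant. The two junctions
increase $r$ only by $O(k)$. So $e_+$ keeps its sign, and
$d\ln|e_+|/dt=\lambda_++O(\eta+k)$. If the orbit stayed in $B$ down to the
level $Z_2$, then (\ref{I}) and (\ref{spiral}) would give
$k\ln|e_+|\ge I-O(\delta)>0$ there. This contradicts $|e_+|\le\eta$. Hence
\begin{equation}
\theta(q)=j\pi\ \Longrightarrow\
\Pi(q)\text{ lies on the face }e_+=(-1)^j\eta,\text{ with }Z>Z_2.
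\label{exit}
\end{equation}

\subsection{The horseshoe}

We use the theorem on stretching along paths \cite{PZ}. Let $\Sigma$ be a
rectangle with two opposite sides marked. Let $H_1,\dots,H_N$ be disjoint
compact subsets, on whose union $\Pi$ is continuous and injective. Suppose
that every path in $\Sigma$ joining the marked sides has, for each $j$, a
subpath in $H_j$ whose image lies in $\Sigma$ and joins the marked sides.
Then every two-sided sequence of symbols is the itinerary of a point, and
every periodic sequence is that of a periodic point of the same period. The
itinerary is a semiconjugacy from a compact invariant set onto the full
shift.

Mark the sides $Z=Z_1$ and $Z=Z_2$. For each $j$ in (\ref{j}) let
\[
H_j=\{q\in\Sigma:\ j\pi\le\theta(q)\le(j+1)\pi,\ \Pi(q)\in\Sigma\}.
\]
These sets are compact, and by (\ref{exit}) they are disjoint. A path
joining the marked sides has a subpath on which $\theta$ runs from one end
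of $[j\pi,(j+1)\pi]$ to the other without leaving this interval. By
(\ref{exit}), its image joins the face $e_+=\eta$, above $Z_2$, to the face
$e_+=-\eta$. Within the exit set these two faces are connected only through
the bottom $Z=Z_0<Z_1$. So a piece of the image crosses $\Sigma$ from $Z_2$
to $Z_1$, as required.

Finally, keep $B$, $\Sigma$ and the function $\theta$ fixed, and vary the
parameters slightly. The transversal crossings persist. So does
(\ref{exit}), which concerns a compact set of points $q$. The argument above
then applies unchanged. This proves Theorem 2(a).

\section{Comparison with the Amplitude Equation}

\subsection{Distance of the chaotic parameters from threshold}

At $u=u_2$ define
\[
\mu=f-A_0u/f,\qquad \nu=(fV_0)_s+A_0u/f .
\]
By (\ref{ineq}), $\mu>0$. For $A=A_k$ the fixed point has $u_*=u_2+O(k)$,
and there $V_0g_s=A_0x-g=(A_0-A_k)x$. By (\ref{Ak}),
\[
g_s(u_*)=k(\mu+\nu)+O(k^2).
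\]
If $\nu>0$, then (\ref{hur}) gives $k_0=k(\mu+\nu)/\mu+O(k^2)>k$. The point
is then in the instability domain, and
\[
\epsilon\to\epsilon_0=\nu/(\mu+\nu).
\]

To find $\nu$, note that at $u=u_2$ Eqs.~(\ref{ineq}) and (\ref{w}) give
$f=2u+2+\beta$, $A_0u=2(u+1)(u+\beta)=4(u^2-\beta)|V_0|$, and
\[
\frac{(fV_0)_s}{fV_0}=\frac{2u-\beta}f-\frac1{u+1}-\frac\beta{u+\beta}
-\frac{3\beta}{2(u^2-\beta)} .
\]
Therefore
\[
\nu=\frac{|V_0|}f\left[\beta(\beta-2)+\Big(\frac{f^2}{u+1}-4u\Big)
+\frac{\beta f^2}{u+\beta}+\frac{3\beta f^2}{2(u^2-\beta)}\right].
\]
All four terms are positive. As $n\to\infty$ we have $u_2=n/4+O(1)$,
$\beta=4+O(1/n)$ and $|V_0|=1/2+O(1/n)$. Hence $\nu=4+O(1/n)$,
$\mu=n/4+O(1)$ and $1/b_0=3n/2+O(1)$. This proves Theorem 2(b).

\subsection{Consequences for the expansion}

An amplitude equation of order $2m+1$ has the form
\begin{equation}
\frac{d\psi}{d\tau}=\psi\sum_{j=0}^m L_j|\psi|^{2j},\label{SL}
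\end{equation}
with complex coefficients depending on the parameters. The case $m=3$ was
treated in \cite{BA2}. At a subcritical point it yields a cycle of finite
size only if the higher coefficients have suitable signs.

Theorem 1 needs no such condition. It gives a cycle for all
$0<\epsilon<1$, including the region left open in \cite{BA2}. It also
confirms the finite amplitude expected at a subcritical threshold. There
the small cycles exist only for $c>c_0$, while the connected branch reaches
$c<c_0$. So {\it every subcritical branch turns back, and contains a cycle
of non-zero size at $c=c_0$}.

Theorem 2 limits what any higher order can achieve. In (\ref{SL}) the
modulus $|\psi|$ obeys an autonomous scalar equation, so every recurrent
motion is stationary or periodic. The horseshoe contains recurrent motions
which are neither, for instance those in a minimal set lying over an
aperiodic minimal subshift. Moreover $\epsilon_0\to0$ as $b_0\to0$. Hence
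{\it there is no $\epsilon_1>0$ for which equations of the form (\ref{SL}),
of whatever order, reproduce all recurrent motions of the model at all
parameters with $0<\epsilon<\epsilon_1$}. This is consistent with the local
validity of (\ref{SL}) near $P$, for fixed $(a,b_0)$ and $\epsilon\to0$. The
chaotic parameters have both $b_0$ and $c_0$ small, which is where higher
order terms were observed to matter in \cite{BA2}.

\section{Summary and Discussion}

We have replaced an approximate description near part of the threshold by
two rigorous results on the full model. Throughout the instability domain,
all solutions off one curve oscillate persistently, and the Hopf branch
supplies a periodic orbit. Near one edge of the domain there are also
horseshoes, at a relative distance of about $24b_0$ from threshold. No
equation for the testing machine is needed to produce them.

The symbols have a direct meaning on the creep curve. At each passage
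through $\Sigma$ the mobile density, and with it the strain rate, jumps from
about $0.02n$ to about $0.48n$. By (\ref{spiral}), the symbol fixes the
density of solute-clouded dislocations at which this burst starts, up to an
error $O(\delta)$. Within a fixed interval, these starting levels can
therefore follow one another in any prescribed order.

We have not proved that the cycles of Theorem 1 are stable or unique. Nor
do we claim that the chaotic set is an attractor; it may appear only as an
irregular transient. The range of $b_0$ in Theorem 2 is explicit, but the
required smallness of $c$ is not. As is usual for canards, we expect the
parameter windows constructed here to be exponentially narrow.

\section*{Appendix A}

Here we derive (\ref{cone}) and prove that $\Phi<0$. We have
$Y_*=n/u_*+n-1-u_*$. Subtracting the fixed point in (\ref{scaled}) gives
\begin{align*}
\dot p_1&=-(u+n/u_*)p_1-u(Y-Y_*),\\
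\dot Y&=(u+u_*+2-Y_*)p_1-(u+2)(Y-Y_*)-Ap_3 .
\end{align*}
Put $\xi=u/n$ and $\xi_*=u_*/n$. Substituting $Y-Y_*=p_2+(1-\xi)p_1$ yields
(\ref{cone}) with $\gamma=u(2-\xi)+n/u_*$, $\ell=1-2\xi+\xi_*$, and
\begin{align*}
\Phi&=u+u_*+2-Y_*-(u+2)(1-\xi)+\ell\gamma\\
&=n\big[\xi^2+2\xi_*-1+\xi(2-\xi)(1-2\xi+\xi_*)\big]+2+2\xi-2u/u_* .
\end{align*}
The condition $g_s(u_*)>0$ implies $\xi_*<1/4-5/(4n)$. For $0<\xi<1$ the
bracket increases with $\xi_*$ at a rate at least $2$, and the terms after
it sum to at most $2$. Evaluating the bracket at $\xi_*=1/4$, we find
\[
\Phi<n\big[(2\xi-\tfrac14)(1-\xi)^2-\tfrac14\big]-\tfrac12 .
\]
The product is negative for $\xi<1/8$. Otherwise it has three non-negative
factors with sum $7/4$, so it is at most $(7/12)^3<1/4$. Hence $\Phi<0$.

\section*{Appendix B}

Here we prove (\ref{I}). By continuity it is enough to take $Z_2=Z_1$, so
that $u_m=n/50\ge12$. The equation $g(u_m)=g(u_r)$ reads
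\[
u_m+u_r=(n-5)/2-n/(u_mu_r).
\]
So $0.47n<u_r<0.48n$, and in particular $u_r>u_F$. Again let $\xi=u/n$.

On $[u_m,u_2]$, Eq.~(\ref{w}) gives
\[
w\ge\frac{2(u^2-\beta)}{u(u+1)(u+\beta)}\ge\frac2{u+6}
\ge\frac2{n(\xi+0.01)} .
\]
The middle step is $(5-\beta)u^2\ge2\beta u+6\beta$, which holds for
$u\ge12$. On the same interval $\lambda_+\ge0$ and
$\lambda_+\ge n\phi(\xi)$, where
\[
\phi(\xi)=\sqrt{\xi(1-3\xi)}-\xi-\frac1{600}-\frac1{1200\,\xi}.
\]
The function $\phi$ is concave. It exceeds $0.073$ at $\xi=0.02$ and $0.2$,
and it exceeds $0.125$ at $\xi=0.04$ and $0.15$. The same bounds hold between
these pairs of points, so
\[
\int_{u_m}^{u_2}\lambda_+w\,du\ge2n\,(0.073\ln7+0.052\ln3.2)>0.40\,n .
\]

On $[u_2,u_r]$ we have $u>148$, $0.246<\xi<0.48$, $w\le2/u$ and
$f/(2u)<1.021$. Also $-\mathrm{Re}\,\lambda_+=f/2-\mathrm{Re}\sqrt D\ge0$.
For $1/4\le\xi\le1/3$ we have $\sqrt D/u\ge\sqrt{3(1-3\xi)}$, and the
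integral of the latter over this range is $\sqrt3/36>0.048$. Thus
\[
-\int_{u_2}^{u_r}\mathrm{Re}\,\lambda_+\,w\,du
\le2n\,(1.021\times0.234-0.048)<0.39\,n .
\]
The two bounds together give $I>0$.

\section*{Appendix C}

Here we construct $\Gamma$. Put $Q_0=fV_0$, and define $V_1$ and $Q_1$ by
\[
g_sV_1=A_1x+Q_0+V_0(Q_0)_s,\qquad Q_1=fV_1+V_0(V_0)_s .
\]
The value of $A_1$ in (\ref{Ak}) makes the right side of the first equation
vanish at the simple zero $u_2$ of $g_s$. So $V_1$ and $Q_1$ are smooth on
$J$. Let
\[
e=(Q-Q_0-kQ_1,\ V-V_0-kV_1),\qquad \alpha=A-A_0-kA_1 .
\]
Define a slow time $\sigma$ by $ds/d\sigma=V_0$, with $\sigma=0$ at $u_2$.
Then (\ref{QV}) becomes
\begin{equation}
k\,\frac{de}{d\sigma}=Me-\alpha\binom x0+r .\label{err}
\end{equation}
The remainder $r$ is $O(k^2)$ at $(e,\alpha)=0$. Its derivatives in
$(e,\alpha)$ are $O(k+|e|+|\alpha|)$.

We first treat $r$ as given, and write $\|\cdot\|_\infty$ for the supremum
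norm. From $u=n/2$ to $u=0.3n$ the matrix $M$ is stable. Starting from
$e=0$, a quadratic Lyapunov function gives
$|e|\le C(\|r\|_\infty+|\alpha|)$.

Let $[\sigma_1,\sigma_2]$ be the rest of $J$. There we use the real components
$e_\pm=e_1+\lambda_\pm e_2$. The terms $O(k|e|)$ due to the variation of
$\lambda_\pm$ are included in the remainder. This leaves
\[
k\,de_\pm/d\sigma=\lambda_\pm e_\pm-\alpha x+r_\pm .
\]
Since $\lambda_-<0$, forward integration bounds $e_-$ as before. For $e_+$ we
impose $e_+(\sigma_2)=0$. With $\Lambda(\sigma)=\int_0^\sigma\lambda_+$, this
condition is
\[
\int_{\sigma_1}^{\sigma_2}e^{-\Lambda/k}(\alpha x-r_+)\,d\sigma
=k\,e_+(\sigma_1)\,e^{-\Lambda(\sigma_1)/k}.
\]
The eigenvalue $\lambda_+$ vanishes only at $\sigma=0$, where it has a simple
zero, so $\lambda_+/\sigma\ge2\kappa$ for some $\kappa>0$. The factor on the
right is thus exponentially small, while $\int e^{-\Lambda/k}d\sigma$ is of
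order $k^{1/2}$. Since $x>1$, the condition determines $\alpha$, and
$|\alpha|\le C\|r\|_\infty$.

To bound $e_+(\sigma)$, integrate from $\sigma_1$ if $\sigma\le0$ and from
$\sigma_2$ if $\sigma\ge0$. In either case the kernel is at most
$k^{-1}e^{-\kappa(\sigma-\sigma')^2/k}$. Altogether
\[
k^{1/2}\|e\|_\infty+|\alpha|\le C\|r\|_\infty .
\]
Use the left side as a norm. On a ball of radius $C'k^2$, with $C'$ large,
the true remainder has Lipschitz constant $O(k^{1/2})$. For small $k$ the
contraction mapping theorem therefore solves (\ref{err}), with
$e=O(k^{3/2})$ and $\alpha=O(k^2)$. This gives $\Gamma$ and (\ref{Ak}).

\end{document}
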